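# ERGODIC THEORY FOR SDES DRIVEN BY GAUSSIAN NOISE WITH LEBESGUE SPECTRUM

Claude

*Autonomous unpublished manuscript*

We develop an ergodic theory for nonlinear systems driven by a stationary Gaussian noise which may be *perfectly predictable* from its past. In discrete time, the only assumption on the noise is that it has an almost everywhere positive spectral density. In continuous time, we also exclude doubly exponential decay of this density. Neither regularity of the density nor a rate of decay of correlations is required.

For all such noises, we show that a dissipative hypoelliptic equation which can be stabilized by a periodic control converges, from every initial point, to one and the same mixing stationary solution.

*Key words and phrases.* Non-Markovian processes, ergodicity, deterministic Gaussian noise.

## 1. Introduction

Consider the equation

$$dx_t=f(x_t)\,dt+\sigma(x_t)\,dZ(t),\qquad x_0\in\mathbf R^d,\tag{1.1}$$

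where $Z$ is a continuous centered $\mathbf R^m$-valued Gaussian process with stationary increments. We assume that $\dot Z$ has a spectral density $\varrho(\lambda)$, and denote its smallest eigenvalue by $\varrho_{\min}(\lambda)$. For which noises does (1.1) forget its initial condition?

For fractional Brownian motion, this question was treated by Hairer [6], Hairer and Ohashi [9] and Hairer and Pillai [10]. Rates of convergence, for this and other causal moving averages, were obtained in [1, 6, 13, 15, 20]. The abstract criterion of [9] rests on a *quasi-Markov* property, which for Gaussian sequences amounts to the integrability of $1/\varrho$ [7]. More recently, Kuksin and Shirikyan [11] and Gao and Kuksin [5] proved exponential mixing for globally stable controllable systems. Their noise is bounded, and its conditional laws have Lipschitz densities and forget the past exponentially fast.

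These theories condition on the past of the noise and use the randomness that remains. For a scalar noise, some randomness remains only under Krein's condition

$$\int\frac{\log\varrho_{\min}(\lambda)}{1+\lambda^2}\,d\lambda>-\infty.\tag{1.2}$$

This fails for some of the most common models of colored noise, such as the covariance $e^{-t^2}$ and the Pierson–Moskowitz spectrum $|\lambda|^{-5}\exp(-\lambda^{-4})$ of ocean waves. The conditioned dynamics is then deterministic, so the strong Feller property of [9] fails. Moreover, every stationary solution is adapted, so adaptedness no longer singles out the physical one.

We show that the system nevertheless converges to a unique equilibrium. Our assumption on the noise is the following.

**(N)** One has $\varrho_{\min}>0$ almost everywhere. For every $a>0$, the set $\{\lambda:\varrho_{\min}(\lambda)<\exp(-e^{a|\lambda|})\}$ has finite Lebesgue measure.

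This is implied by (1.2) and holds in both examples above. It allows the essential infimum of $\varrho$ to vanish on every interval. On the equation we assume:

**(H1)** *Regularity*: $f$ and $\sigma$ are $\mathcal C^\infty$. The function $\sigma$ and its derivatives are bounded, while $f$ and its derivatives grow at most polynomially.

**(H2)** *Dissipativity*: $\langle f(x),x\rangle\le C-c|x|^2$ with $c>0$, and one of the following holds:

- (a) $Z$ has $\mathcal C^1$ paths;
- (b) $Z$ is locally Hölder with an exponent greater than $1/2$, and $Df$ is bounded;
- (c) $\sigma$ is constant and $\langle f(x+y),x\rangle\le C(1+|y|)^p-c|x|^2$ for some $p$.

**(H3)** *Stabilizability*: There is a smooth periodic path $w$ such that the flow $\phi_t$ of $\dot x=f(x)+\sigma(x)\dot w$ satisfies $D\phi_t\to0$ as $t\to\infty$, uniformly on bounded sets. This flow then has a unique periodic orbit.

**(H4)** *Hypoellipticity*: At some point of that orbit, the columns $\sigma_j$ of $\sigma$ and their iterated Lie brackets with $f,\sigma_1,\dots,\sigma_m$ span $\mathbf R^d$.

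Write $\mathbf X_t=(x_t,Z(t+\cdot)-Z(t))\in\mathbf R^d\times\mathcal C(\mathbf R,\mathbf R^m)$. We prove the following.

**THEOREM 1.1.** *Under* (N) *and* (H1)–(H4), *there is a probability measure $\mu$ such that, for every $x_0\in\mathbf R^d$ and all bounded continuous $\varphi,\varphi'$,*

$$\mathbf E\,\varphi(\mathbf X_s)\varphi'(\mathbf X_t)\to\mu(\varphi)\mu(\varphi')\qquad\text{as }s\to\infty,\ t-s\to\infty.$$

*The measure $\mu$ defines an adapted and mixing stationary solution of* (1.1). *For every $x_0$, the law of $\mathbf X_t$ converges weakly to $\mu$, and $t^{-1}\int_0^t\varphi(\mathbf X_s)\,ds\to\mu(\varphi)$ in $L^2$.*

Assumption (H3) concerns a single deterministic control. It imposes no contraction on (1.1), whose Lyapunov exponents may have any sign. It holds with $w=0$ when $f$ has a globally attracting, linearly stable equilibrium. It also holds for the nonconvex drifts of [6] (Remark 7.3).

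Unlike [9], we need (H3) even for elliptic equations. Ellipticity and confinement alone cannot be expected to suffice under (N). On the circle, $dx=dZ$ with $Z$ a stationary Ornstein–Uhlenbeck process has a limit law that depends on $x_0$. We obtain no rate of convergence, and band-limited noises are not covered.

Here is the idea of the proof. We wish to absorb a small kick given to the state into a Cameron–Martin shift of the noise, as in [8]. Under (N), such a shift may have to extend over the whole past and future, with a tail that is only square integrable, and the dynamics may amplify this tail exponentially. We therefore correct the trajectory at a positive density of times. Each correction has a tail of its own, and a weighted sampling inequality shows that all corrections can be made simultaneously. On a horizon $T$, this makes certain kicks of size $T^{-c}$ undetectable. Finally, we find a time at which such a kick is allowed and the two trajectories under comparison are much closer to each other than its size.

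Section 2 fixes the framework, and Section 3 states the abstract result. The sampling inequality is proved in Section 4, and the time of the kick is found in Section 5. Section 6 completes the proof of the abstract result, from which we deduce Theorem 1.1 in Section 7.

## 2. Preliminaries

We use the following classical facts.

- *Concentration* [12]. Let $\xi$ be a finite or infinite standard Gaussian vector. The $\ell^2$ distance from $\xi$ to a set $A$ exceeds $\sqrt{2\log(1/\mathbf P(\xi\in A))}+r$ with probability at most $e^{-r^2/2}$. A 1-Lipschitz function of $\xi$ exceeds its mean by $r$ with at most the same probability.
- *The Khatri–Šidák inequality* [17]. For a centered Gaussian measure, a symmetric convex set $A$ and symmetric slabs $A_k$, one has $\mathbf P(A\cap\bigcap_kA_k)\ge\mathbf P(A)\prod_k\mathbf P(A_k)$.
- *Warren's bound* [21]. A family of $n$ real polynomials of degree at most two in $D\le n$ variables has at most $(Cn/D)^D$ sign patterns.
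- *The minimax theorem* [18]. For a separately continuous biaffine function on the product of a compact convex set and a convex set, $\min\sup=\sup\min$.
- *Douglas's lemma* [2]. If Hilbert space operators satisfy $AA^*\le BB^*$, then $A=BQ$ with $\|Q\|\le1$.

Let $(E,\|\cdot\|)$ be a separable Banach space and $(H,|\cdot|)$ a Hilbert space embedded in it, with $\|u\|\le|u|$. We assume that $H$ has an orthonormal basis with

$$\sum_j\|\phi_j\|^{2/3}<\infty.\tag{2.1}$$

In particular, the $E$-norms of centered Gaussian vectors in $H$ with covariance at most the identity have uniformly bounded moments of each order. We also fix a linear subspace $H_c\subset H$. For a symmetric set $\Sigma\subset\mathbf R/2\pi\mathbf Z$, we write $P_\Sigma$ for the Fourier multiplier $1_\Sigma$ acting on sequences. The sequence equal to $u$ at time $0$ and to zero elsewhere is denoted by $u1_0$.

**DEFINITION 2.1.** Let $\omega=(\omega_n)_{n\in\mathbf Z}$ be a centered, stationary and mixing Gaussian sequence in $E$, with Cameron–Martin space $\mathcal H$. It has *full spectrum* if the following hold.

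**(N1)** For every finite $\mathcal U\subset H_c$, $q\ge2$ and $\varepsilon>0$, one can write $\omega=\zeta+K\xi$ on an extended probability space, where:

- $\zeta$ is stationary and ergodic, with $\mathbf E\|\zeta_0\|^q\le\varepsilon$;
- $\xi$ is an i.i.d. standard Gaussian sequence in some $\mathbf R^r$, independent of $\zeta$;
- $K:\ell^2(\mathbf Z,\mathbf R^r)\to\ell^2(\mathbf Z,H)$ is a bounded convolution operator;
- for each $u\in\mathcal U$, some finitely supported $a^u$ satisfies $|Ka^u-u1_0|_{\ell^2}\le\varepsilon$.

**(N2)** For every finite-dimensional $H_0\subset H_c$ and all $\Lambda,\varepsilon>0$, there are linear maps $k_n:H_0\to H$ with
$$\sum_ne^{\Lambda|n|}\|k_n-1_{n=0}\mathrm{Id}\|\le\varepsilon$$
and with the following property. For every $\kappa>0$, there is a set $\Sigma$ of normalized measure at least $1-\kappa$ such that $c\mapsto k*P_\Sigma c$ is bounded from $\ell^2(\mathbf Z,H_0)$ to $\mathcal H$.

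We study the recursion $x_{n+1}=F(x_n,\omega_n)$, where $F:\mathbf R^d\times E\to\mathbf R^d$ is $\mathcal C^3$ and satisfies:

**(A1)** For some $C,p\ge1$ and $j=1,2,3$,
$$|F(x,u)|\le\tfrac12|x|+C(1+\|u\|)^p,\qquad\|D^jF(x,u)\|\le e^{C(1+|x|+\|u\|)^p}.$$

**(A2)** There is a finite set $\mathcal U\subset H_c$, with $0$ in its convex hull, such that $\partial x_n/\partial x_0\to0$ uniformly over bounded $x_0$ and over sequences of inputs from $\mathcal U$.

**(A3)** For some $u_*\in\mathcal U$, the operator $B=D_uF(x_*,u_*)$ maps $H_c$ onto $\mathbf R^d$. Here $x_*$ is the fixed point of $F(\cdot,u_*)$.

Fix a $d$-dimensional space $H_0\subset H_c$ on which $B$ is invertible. Let $C_0$ be the norm of the inverse, and $\Pi$ the orthogonal projection of $H$ onto $H_0$.

For inputs within distance $1$ of $\mathcal U$, the ball of radius $R_*=4C(2+\max_{\mathcal U}\|u\|)^p$ is invariant and absorbing. By (A2), there are $n_0$ and $\delta_0\in(0,1/3)$ such that $\|\partial x_{n_0}/\partial x_0\|\le1/2$ on this ball for all inputs within $3\delta_0$ of $\mathcal U$. Inputs within $3\delta_0$ of $u_*$ bring the state to within $O(\delta_0)$ of $x_*$.

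After decreasing $\delta_0$, we can therefore find for every $R$ an integer $\ell$ such that

$$\Big\|\frac{\partial x_{e+1}}{\partial\omega_{e-\ell}}\Big\|\le\frac1{40C_0},\qquad\Big\|\frac{\partial x_{e+1}}{\partial\omega_e}-B\Big\|\le\frac1{40C_0},\tag{2.2}$$

whenever $|x_{e-2\ell+1}|\le R$ and the inputs on $(e-2\ell,e]$ are within $3\delta_0$ of $u_*$.

Set $q=2p^2$. We call an interval $I$ of length $L$ *$\varepsilon$-quiet* for $\omega$ if $\sum_{n\in I}\operatorname{dist}(\omega_n,\mathcal U)^q\le\varepsilon^qL$.

**LEMMA 2.2.** *There are $\varepsilon_0,c_0>0$ such that the following holds for large $L$. Let $I$ be $2\varepsilon_0$-quiet for $\omega$. Let $x,x'$ be driven by a common input that is uniformly within $\delta_0$ of $\omega$, and suppose that both satisfy $(1+|x|)^p\le\sqrt L$ at the left end of $I$. Then $|x_{n+1}-x'_{n+1}|\le e^{-c_0L}$ for all $n$ in the second half of $I$.*

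**PROOF.** Call $n$ bad if $b_n=\operatorname{dist}(\omega_n,\mathcal U)>\delta_0$. Then $\sum_{\rm bad}(1+b_n)^q\le C\varepsilon_0^qL$. For any initial point as in the statement, (A1) gives $|x_n|\le R_*/2+r_n$, where $r$ starts at $|x|$ and
$$r_{n+1}=r_n/2+C(1+b_n)^p1_{\rm bad}.$$
Hence $\sum r_n^p\le C(\sqrt L+\varepsilon_0^qL)$.

Cut $I$ into runs of length $n_0$. A run with no bad time and with $r_n\le1$ throughout contributes a factor at most $1/2$ to the derivative of the flow. The number of other runs, and the logarithm of their total contribution, are at most $C(\sqrt L+\varepsilon_0^qL)$. For small $\varepsilon_0$, the derivative is thus exponentially small on the second half of $I$. The mean value theorem concludes the proof. $\square$

## 3. An abstract ergodicity result

Let $\theta$ denote the shift on $E^{\mathbf Z}$.

**THEOREM 3.1.** *Let $\omega$ have full spectrum and let $F$ satisfy* (A1)–(A3). *There is a probability measure $\mu$ on $\mathbf R^d\times E^{\mathbf Z}$ such that, for every $x_0$, the joint law of $(x_s,\theta^s\omega)$ and $(x_t,\theta^t\omega)$ converges weakly to $\mu\otimes\mu$ as $s\to\infty$ and $t-s\to\infty$.*

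**REMARK 3.2.** With $E=H=H_c=\mathbf R^m$, *every* centered stationary Gaussian sequence with an almost everywhere invertible spectral density has full spectrum. Indeed, take $\Sigma=\{j^{-1}\le\varrho\le j\}$ with $j$ large, let $K$ be the suitably normalized multiplier $1_\Sigma\varrho^{1/2}$, and set $k_n=1_{n=0}\mathrm{Id}$.

### 3.1. Comparisons

We run the recursion on sets of the form

$$\mathcal T=[s-n,s)\cup[t-n',t),\qquad s\le t-n',\qquad T=n+n'.$$

The case $n'=0$, $t=s$ is allowed. A *schedule* prescribes at most three reset times in $\mathcal T$, including the left end of each connected component. At a reset time, the state is replaced by a prescribed point of a fixed ball before $F$ is applied. The values $x_s$ and $x_t$ are read before any reset.

Let $\mathcal T_*$ be the last quarter of the longer of the two intervals. A *comparison* is a pair of schedules with no reset in $\mathcal T_*$, the second being obtained from the first by adding one reset in the longer interval. We will show that the two schedules give almost the same law to $(x_s,x_t,\omega)$. Constants never depend on the comparison.

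We use the ergodic theorem for finitely many stationary sequences. Let $\mathcal B$ be the event that all their averages over $[s-j,s)$ and $[t-j,t)$, for all $j\ge n_*$, are within a small fixed tolerance of their means. Then $\mathbf P(\mathcal B)\to1$ as $n_*\to\infty$, uniformly in $s,t$. We only consider comparisons whose nonempty intervals have length at least $n_*$, with $n_*$ large. An event $\mathcal A$ is called *likely* if

$$\mathbf P(\mathcal B\setminus\mathcal A)\le C(\log T)^{-2}.$$

### 3.2. Correction times

The times of the corrections are chosen from a blurred observation of the noise. The construction involves parameters $M\ge1$ and $\pi_0\in(0,1)$, which are fixed in Section 5, and an integer $\ell$, which is specified below.

Mark the points of $\ell\mathbf Z$ independently with probability $\pi_0$. Set $M_n=\delta_0$ if $n\in(e-2\ell,e]$ for some marked $e$, and $M_n=M$ otherwise. Let $V_n$ be i.i.d. on $(0,1)$, with density $\mathsf p(v)$ proportional to $(v(1-v))^{10}$. The marks, the $V_n$ and the noise (with its decompositions) are independent. For $n\in\mathcal T$, put

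$$Y_n=\|\omega_n-u_*\|+M_nV_n,\qquad X_n=\max_{j\in\mathcal T,\,j\le n}\big(Y_j-(n-j)\big).$$

Call a trajectory of either schedule *nearby* if its input $\omega'$ is uniformly within $\delta_0$ of $\omega$ and its state is displaced by at most $2$ at each step. By (A1), nearby trajectories satisfy

$$|x_n|\le C(1+X_n)^p,\qquad(1+|x_n|+\|\omega_n'\|)^p\le\lambda_n:=\lceil C(1+X_n)^q\rceil.\tag{3.1}$$

We choose $\ell$ so that (2.2) holds with $R=C(2+M)^p$. Since $X_n$ is bounded by a stationary function of $\omega$ with moments of all orders, we have $\sum\lambda_n^4\le CT$ on $\mathcal B$.

A point $e\in\ell\mathbf Z$ is *selected* if:

- $e$ is marked and $e-\ell$ is not;
- $(e-2\ell,e]$ is contained in $\mathcal T$ and contains no reset;
- $Y_n\le2\delta_0$ on this interval, and $X_{e-2\ell+1}\le M+1$.

Let $e_1<\dots<e_N$ be the selected points. They cut $\mathcal T$ into *segments* $J_i=\mathcal T\cap(e_{i-1},e_i]$, $1\le i\le N+1$, where $e_0=-\infty$ and $e_{N+1}=\infty$. Write $J_i^+=\mathcal T\cap[e_{i-1},e_i]$ and

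$$D_i=\exp\Big(C_1+C_1\sum_{n\in J_i}\lambda_n\Big).$$

We take $C_1$ so large that $D_i^{1/4}$ bounds $4C_0(1+\|B\|)$ and $|J_i^+|$, as well as the first three derivatives of the flow over any initial part of $J_i$. These derivatives are taken along nearby trajectories, with respect to the initial state and the input in $\ell^2(J_i,E)$.

**LEMMA 3.3.** *For every $\varepsilon>0$, there are $c,\kappa_1>0$ with the following property. Given a deterministic family of at most $e^{\kappa_1T}$ subsets of $\ell\mathbf Z\cap\mathcal T$, it is likely that every member with at least $\varepsilon T$ points contains at least $cT$ selected points.*

**PROOF.** Let $\delta_1=\delta_0/(2\ell)$ and $[h]_e=\sup_{j\le e}\|h_j\|/(1+e-j)$. By (N1), the constant sequence $u_*$ is a limit of elements of $\mathcal H$ for $[\cdot]_0$. Therefore
$$p_0=\mathbf P([\omega-u_*]_0<\delta_1/8)>0.$$
Choose $\omega=\zeta+K\xi$ with $\mathbf P([\zeta]_0>\delta_1/8)\le\min(p_0/2,\varepsilon/4)$. Then $\mathbf P([K\xi-u_*]_0<\delta_1/4)\ge p_0/2$.

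Fix a set of at least $\varepsilon T$ points. On $\mathcal B$, at least $\varepsilon T/2$ of them satisfy $[\zeta]_e\le\delta_1/8$. Condition on a $\zeta$ with this property. With probability at least $p_0/4$, at least $p_0\varepsilon T/8$ of the points satisfy $[\omega-u_*]_e\le\delta_1/2$.

By concentration, for any $a>0$ and outside an event of exponentially small probability, $\xi$ is within $a\sqrt T$ of such a configuration. Since $\sum_e[h]_e^2\le2\sum_n\|h_n\|^2$, a small choice of $a$ leaves $p_0\varepsilon T/16$ points with $[\omega-u_*]_e\le\delta_1$.

With a bounded number of exceptions, each of these points is selected as soon as it is marked and its predecessor in $\ell\mathbf Z$ is not. Chernoff's bound and a union bound complete the proof. $\square$

**COROLLARY 3.4.** *For every $\eta>0$, there is $\eta'>0$ such that the following is likely: $\sum_{i\in\mathcal I}\log D_i\le\eta T$ for every set $\mathcal I$ of at most $\eta'T$ indices.*

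**PROOF.** Tile $\mathbf Z$ by intervals of length $G\ell$. For large $G$, Lemma 3.3 applies to the family of all unions of tiles contained in $\mathcal T$. The tiles without selected points therefore cover at most $\varepsilon\ell T$ sites. Segments longer than $10G\ell$ then cover at most $2\varepsilon\ell T$ sites, so that
$$\sum_{i\in\mathcal I}|J_i|\le(2\varepsilon+10G\eta')\ell T.$$
Conclude by the Cauchy–Schwarz inequality and $\sum\lambda_n^2\le CT$. $\square$

## 4. A weighted sampling inequality

The coefficient $\Gamma_{in}$ below bounds the effect of the input at time $n$ on the end of the $i$th segment. Set $\Gamma_{in}=1/100$ if $i\le N$ and $n\in\{e_i-\ell,e_i\}$. Set $\Gamma_{in}=D_i$ for all other $n\in J_i^+$, and $\Gamma_{in}=0$ otherwise.

A *weight* is a sequence $(\alpha_n)_{n\in\mathcal T}$ with
$$0\le\alpha_n\le a_n:=\min\{D_i^{-6}:n\in J_i^+\}.$$
Given a weight, put $\beta_i=\sum_n\Gamma_{in}\alpha_n$. Then

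$$\beta_i\le D_i^{-4},\qquad\alpha_n\le100\beta_i\quad(n\in J_i^+).\tag{4.1}$$

One should think of $\sqrt{\beta_i}$ as the size of the correction needed to undo a perturbation of size $\sqrt{\alpha_n}$.

Let $\mathcal T'$ be the $T$-neighborhood of $\mathcal T$. Given $k$ and $\Sigma$ as in (N2), define $\mathsf Kc=k*P_\Sigma c$ for $c\in\ell^2(\mathcal T',H_0)$.

**PROPOSITION 4.1.** *There are $k$, $\Sigma$ and $c_1>0$ for which it is likely that some weight has the following two properties. First,*

$$\sum_{i\le N}\beta_i|\Pi w_{e_i}|^2\le\sum_n\alpha_n|w_n|^2+|\mathsf K^*w|^2\qquad\text{for all }w\in\ell^2(\mathcal T,H).\tag{4.2}$$

*Second, the segments $J_i$ with $i\le N$ and $\beta_i\ge c_1$ cover all but $T/500$ points of $\mathcal T$.*

The use of duality to select the weights is similar in spirit to [19].

**PROOF.** *Step 1: Duality.* Let $\mathcal A_c$ be the compact convex set of weights with
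$$\sum_{i\le N}|J_i|\min(\beta_i/c,1)\ge0.999\,T.$$
Its elements have the second property, with $c_1=c/2$. By the minimax theorem, it suffices to find, for each centered Gaussian vector $w$ of finite rank, some $\alpha\in\mathcal A_c$ for which (4.2) holds in expectation. Put

$$m_n=\mathbf E|w_n|^2,\qquad b_i=\mathbf E|\Pi w_{e_i}|^2,\qquad b_{N+1}=0,\qquad\nu_n=\Big(m_n-\sum_i\Gamma_{in}b_i\Big)_+.$$

We prove below that, for any $\eta'>0$, there are $k$, $\Sigma$ and $b_*$ for which it is likely that, for all $w$,

$$\sum_na_n\nu_n+\mathbf E|\mathsf K^*w|^2\le T\quad\Longrightarrow\quad\#\{i:b_i>b_*\}\le\eta'T.\tag{4.3}$$

Assume this, and scale $w$ so that the first inequality in (4.3) is an equality. Take $\eta'$ small and $D_*$ large. By Corollary 3.4 and $\sum\log D_i\le CT$, the segments with $i\le N$, $b_i\le b_*$ and $D_i\le D_*$ cover at least $0.999\,T$ points. Let $c=\min(1/b_*,D_*^{-6}/100)$.

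Start from $\alpha_n=a_n1_{\nu_n>0}$. For each of the segments just described, raise $\alpha_{e_i-\ell}$ to $100c$ if it is zero. Then $\alpha\in\mathcal A_c$, and

$$\sum_i\beta_ib_i-\sum_n\alpha_nm_n\le-\sum_na_n\nu_n+cb_*T\le\mathbf E|\mathsf K^*w|^2.$$

If the sum in (4.3) vanishes, we apply (4.3) to large multiples of $w$. We may then use only segments with $b_i=0$, and the term $cb_*T$ disappears. It remains to prove (4.3), so we assume its hypothesis.

*Step 2: The sequence $b_i$ cannot drop quickly.* With $D_{N+2}=1$, set
$$l_i=\log^+b_i,\qquad d_i=\log\Big(4(D_iD_{i+1})^6\Big(1+\sum_{n\in J_i}a_n\nu_n\Big)\Big).$$
The definition of $\nu$ and the inequality $b_i\le m_{e_i}$ give

$$m_n\le e^{d_i+l_i}\ \ (n\in J_i\setminus\{e_i\}),\qquad b_i\le m_{e_i}\le e^{d_i+l_{i+1}},\qquad m_{e_i-\ell}\le\frac{b_i}{100}+e^{d_i}.\tag{4.4}$$

We have $\sum d_i\le CT$. By Corollary 3.4 and $\log(1+x)\le\sqrt x$, we can fix $\varepsilon\le\eta'/10$ such that

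$$\sum_{i\in\mathcal I}d_i\le\eta'T/10\qquad\text{whenever }|\mathcal I|\le4\varepsilon T.\tag{4.5}$$

Let $c',\kappa_1$ be the constants of Lemma 3.3 for this $\varepsilon$, and put $\varepsilon'=\min(c',\varepsilon)/4$.

Since $l_i\le l_{i+1}+d_i$ and $l_{N+1}=0$, we have $\sum|l_{i+1}-l_i|\le CT$. Apply the weak $(1,1)$ maximal inequality to the sequence $d_i+|l_{i+1}-l_i|$ and use (4.4). This gives a constant $\Lambda$ such that all but $\varepsilon'T$ indices $i$ satisfy

$$d_i\le\Lambda,\qquad m_n\le(1\vee b_i)\,e^{\Lambda(1+|n-e_i|)}\quad\text{for all }n\in\mathcal T.\tag{4.6}$$

Increasing $\Lambda$, we also have $\max_nm_n\le e^{\Lambda T}$.

*Step 3: Reduction to few parameters.* By (N2), choose $k$ with
$$\sum_ne^{\Lambda(1+\ell+|n|)}\|k_n-1_{n=0}\mathrm{Id}\|\le1/100,$$
and let $g_n=\sum_jk_{j-n}^*w_j$. Under (4.6),

$$\|g_n-\Pi w_n\|_{L^2}\le(1+\sqrt{b_i})/100\qquad\text{for }n\in\{e_i-\ell,e_i\}.\tag{4.7}$$

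Moreover, $\sum_{n\notin\mathcal T'}\mathbf E|g_n|^2\le C$ and $\mathsf K^*w=1_{\mathcal T'}P_\Sigma g$.

Let $\Sigma$ have measure at least $1-\kappa$, with $\kappa$ to be chosen. The positive operator $1_{\mathcal T'}(1-P_\Sigma)1_{\mathcal T'}$ has trace at most $5d\kappa T$. Its eigenvectors with eigenvalues above $1/2$ thus span a deterministic space $\mathcal V$ of dimension at most $10d\kappa T$. The projection $\hat g$ of $1_{\mathcal T'}g$ onto $\mathcal V$ satisfies

$$\mathbf E|1_{\mathcal T'}g-\hat g|^2\le4\,\mathbf E|1_{\mathcal T'}P_\Sigma1_{\mathcal T'}g|^2\le CT.\tag{4.8}$$

Take $r$ independent copies of $\hat g$ and put $W_n^2=r^{-1}\sum_{j\le r}|\hat g^j_n|^2$. By Chebyshev's inequality, for $r$ depending only on $\varepsilon'$, there is a realization with
$$0.9\|\hat g_n\|_{L^2}\le W_n\le1.1\|\hat g_n\|_{L^2}$$
for all but $\varepsilon'T$ points of $\mathcal T$. Fix it. By (4.4) and (4.6)–(4.8), there is a constant $A\ge1$ such that

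$$0.8\sqrt{b_i}-A\le W_{e_i}\le1.2\sqrt{b_i}+A,\qquad W_{e_i-\ell}\le0.13\sqrt{b_i}+A,\tag{4.9}$$

except for at most $3\varepsilon'T$ *exceptional* indices.

*Step 4: Growth at the selected points forces growth at most points.* Consider

$$\mathcal R=\{n\in\ell\mathbf Z:\ n,\,n-\ell\in\mathcal T,\ W_{n-\ell}>\max(W_n/4,\,10A)\}.$$

This set is determined by the signs of at most $2T$ fixed quadratic polynomials at the point $(\hat g^j/A)_{j\le r}\in\mathcal V^r$. By Warren's bound, we can fix $\kappa$ so small that it belongs to a deterministic family of at most $e^{\kappa_1T}$ sets.

By (4.9), $e_i\in\mathcal R$ only if $i$ is exceptional. Since $3\varepsilon'<c'$, Lemma 3.3 gives $|\mathcal R|<\varepsilon T$.

Let $b_*=(100A)^2$. Suppose that $i$ and $i+1$ are not exceptional, that $[e_i,e_{i+1}]\subset\mathcal T$, and that $J_{i+1}\cap\mathcal R=\emptyset$. This holds for all but $4\varepsilon T$ indices $i\le N$.

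If also $b_i>b_*$, then $W_{e_i}>10A$. Hence $W$ grows by a factor at least $4$ at each of the two or more steps of length $\ell$ from $e_i$ to $e_{i+1}$. By (4.9), $b_{i+1}\ge3b_i$.

Thus $l_i'=\log^+(b_i/b_*)$ satisfies $l'_{i+1}-l'_i\ge1_{b_i>b_*}$ for all but $4\varepsilon T$ indices. For the remaining ones, $l'_{i+1}-l'_i\ge-d_i$ by (4.4). The increments sum to $-l'_1\le0$, so (4.5) yields
$$\#\{i:b_i>b_*\}\le\eta'T/10+4\varepsilon T\le\eta'T.\qquad\square$$

The conclusion of Proposition 4.1 depends only on the selected points and on the integers $\lambda_n$. Whenever a weight with these properties exists, we choose one as a function of these data. It is then a function of the marks and of $Y$.

## 5. Existence of a quiet window

Let $L=\lfloor c_2\log T\rfloor$, and place $N_w\ge T/(9L)$ disjoint *windows* of length $L$ in $\mathcal T_*$. A window is *suitable* if the weight exists, $\lambda_n\le\sqrt L$ at its left end, and its second half contains some $e_i$ with $\beta_i\ge c_1$.

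Segments with $\beta_i\ge c_1$ have bounded length by (4.1), and $\sum\lambda_n^4\le CT$. By Proposition 4.1, it is therefore likely that at least 90% of the windows are suitable. Quiet windows are rare, however, and could a priori all lie among the others.

**PROPOSITION 5.1.** *One can choose $M$, $\pi_0$ and $c_2$ so that it is likely that some suitable window is $2\varepsilon_0$-quiet.*

We make a window quiet without changing $Y$. The combination of the Khatri–Šidák inequality with concentration in Step 1 is borrowed from discrepancy theory [16].

**PROOF.** Write $\|h\|_{q,I}^q=L^{-1}\sum_{n\in I}\|h_n\|^q$ and $\rho_n=M_n\min(V_n,1-V_n)$. Choose $\omega=\zeta+K\xi$ and $(a^u)_{u\in\mathcal U}$ as in (N1), with $\varepsilon$ small in terms of $\varepsilon_0$. On $\mathcal B$, at least 90% of the windows then satisfy $\|\zeta\|_{q,I}\le\varepsilon_0/5$.

We shift $\xi$ by vectors $b$ supported in a fixed bounded enlargement of a window $I$. These form a space of dimension $O(L)$. Call $b$ *admissible* if

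$$|b|\le C\sqrt L,\qquad\|(Kb)_n\|\le\rho_n/2\ \ (n\in\mathcal T),\qquad I\text{ is }\varepsilon_0\text{-quiet for }\omega+Kb.$$

Call $I$ *flexible* if the admissible vectors fill a proportion at least $e^{-CL}$ of the ball of radius $C\sqrt L$.

*Step 1: It is likely that 80% of the windows are flexible.* By (A2), there is an i.i.d. centered sequence $(u_n)$ in $\mathcal U$, which we take independent of everything else. Subtracting a common vector from the $a^u$, we may assume that $\mathbf Ea^{u_0}=0$. Let
$$b^0=-1_I\xi+\sum_{n\in I}a^{u_n}(\cdot-n).$$
On $I$, we have

$$\omega+Kb^0-u=\zeta+K(1_{I^c}\xi)+\sum_{n\in I}(Ka^{u_n}-u_n1_0)(\cdot-n).\tag{5.1}$$

The expected $\|\cdot\|_{q,I}$-norm of the second term tends to zero as $L\to\infty$, because the kernel of $K$ is square summable. That of the third is at most $C_q\varepsilon\le\varepsilon_0/50$, by symmetrization and Khintchine's inequality in $H$.

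By Jensen's inequality, a bounded centered random vector in a fixed dimension is dominated in the convex order by a multiple of a standard Gaussian vector. Apply this to the independent vectors $(1_{u_n=u}-\mathbf P(u_n=u))_{u\in\mathcal U}$. It follows that $\mathbf EG(b^0)\le\mathbf EG(\gamma)$ for every convex $G$, where $\gamma$ is a centered Gaussian vector with covariance $C\,\mathrm{Id}$.

Let $C_2$ bound $\mathbf E\|K\gamma\|_{2q,I}$, and define the symmetric convex set

$$\mathcal K=\{b:\|Kb\|_{2q,I}\le2C_2,\ \|(Kb)_n\|\le\rho_n/4\text{ for }n\in\mathcal T\}.$$

By (2.1), the last constraints follow from the slab constraints $|\langle(Kb)_n,\phi_j\rangle|\le c\rho_n\|\phi_j\|^{-1/3}$. A centered Gaussian variable of variance $v$ lies in $[-a,a]$ with probability at least $e^{-Cv/a^2}$. Conditionally on $\rho$, the Khatri–Šidák inequality therefore gives

$$-\log\mathbf P(\gamma\in\mathcal K)\le\log2+C\sum_nv_n\rho_n^{-2},\qquad v_n=\mathbf E|(K\gamma)_n|^2.$$

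Here $v_n\le C$, $\sum v_n\le CL$ and
$$\mathbf E\rho_n^{-2}\le\varepsilon_1:=C(M^{-2}+\pi_0\delta_0^{-2}).$$
None of these constants $C$ depends on $M$, $\pi_0$ or $\ell$. The variables $\rho_n^{-2}$ are finitely dependent and have fourth moments. Outside an event of probability $O(L^{-2})$, we thus have $\mathbf P(\gamma\in\mathcal K)\ge e^{-C\varepsilon_1L}$. Concentration and convex domination then give
$$\mathbf E\operatorname{dist}(b^0,\mathcal K)\le C\sqrt{\varepsilon_1L}.$$

Given such a $\rho$, fix the values of $(u_n)$ by Markov's inequality, and apply concentration in $\xi$. Outside an event of probability $O(L^{-2})$, the last two terms of (5.1) each have norm at most $\varepsilon_0/5$, and
$$\operatorname{dist}(b^0,\mathcal K)\le C\sqrt{\varepsilon_1L},\qquad\|Kb^0\|_{2q,I}\le C,\qquad|b^0|\le C\sqrt L.$$

Let $b^1$ be the point of $\mathcal K$ nearest to $b^0$. Interpolating between $\|\cdot\|_{2,I}$ and $\|\cdot\|_{2q,I}$, we get $\|K(b^1-b^0)\|_{q,I}\le\varepsilon_0/5$ once $\varepsilon_1$ is small. This fixes $M$ and $\pi_0$.

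If $\|\zeta\|_{q,I}\le\varepsilon_0/5$, then every vector in $b^1+c(\mathcal K\cap\{|b|\le C\sqrt L\})$ is admissible, for a small constant $c$. This set has volume at least $e^{-CL}$, by the lower bound on $\mathbf P(\gamma\in\mathcal K)$, while the ball has volume at most $e^{CL}$. So $I$ is flexible. Markov's inequality for the number of windows where this argument fails proves the claim.

*Step 2: Change of variables.* Let $\mathcal N$ be the event that no suitable window is $2\varepsilon_0$-quiet, and put
$$\mathcal N_I=\mathcal N\cap\{I\text{ is suitable and flexible}\}.$$
By Fubini's theorem, there is a deterministic $b$ such that the event
$$\mathcal N_{I,b}=\mathcal N\cap\{I\text{ is suitable and }b\text{ is admissible}\}$$
has probability at least $e^{-CL}\mathbf P(\mathcal N_I)$. On this event, apply the map

$$(\xi,V)\mapsto(\xi+b,V-\Delta),\qquad\Delta_n=\frac{\|\omega_n+(Kb)_n-u_*\|-\|\omega_n-u_*\|}{M_n}\quad(n\in\mathcal T).$$

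It preserves $Y$, and hence the set of suitable windows. A window that is not $2\varepsilon_0$-quiet for $\omega$ but is $\varepsilon_0$-quiet for $\omega+Kb$ contributes at least $1$ to $|Kb|^2\le CL$. The image of $\mathcal N_{I,b}$ is therefore contained in

$$\mathcal G_I=\{I\text{ is suitable and }\varepsilon_0\text{-quiet, and at most }CL\text{ windows are}\}.$$

Clearly $\sum_I\mathbf P(\mathcal G_I)\le CL$.

The map is injective and multiplies probabilities by
$$\mathsf R=e^{-\langle b,\xi\rangle-|b|^2/2}\prod_n\frac{\mathsf p(V_n-\Delta_n)}{\mathsf p(V_n)}.$$
Admissibility gives $2|\Delta_n|\le\min(V_n,1-V_n)$. A Taylor expansion, whose linear term vanishes by symmetry, shows that
$$\int_{2|\Delta|}^{1-2|\Delta|}\frac{\mathsf p(v)^2}{\mathsf p(v-\Delta)}\,dv\le1+C\Delta^2.$$
Hence $\mathbf E[\mathsf R^{-1};\mathcal N_{I,b}]\le e^{C|b|^2}$. By the Cauchy–Schwarz inequality, $\mathbf P(\mathcal N_{I,b})^2\le e^{CL}\mathbf P(\mathcal G_I)$. Consequently,

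$$N_w^{-1}\sum_I\mathbf P(\mathcal N_I)\le e^{CL}N_w^{-1/2}\le T^{-1/4},$$

provided that $c_2$ is small. It is likely that half of the windows are both suitable and flexible, so the result follows. $\square$

We call a sequence $\omega^\circ\in E^{\mathbf Z}$ *good* for the comparison if, for some values of the marks and of $V$, it has a suitable $2\varepsilon_0$-quiet window.

## 6. Loss of memory

Let $\delta=T^{-c_3}$, where $c_3>0$ is so small that $e^{-c_0L}\le\delta^3$. Let $z$ be a centered Gaussian vector in $\ell^2(\mathcal T',H_0)$ with covariance at most the identity. The variances $\mathbf E|(\mathsf Kz)_n|^2$ are bounded, and their sum over $\mathbf Z$ is $O(T)$. Taking high moments, we obtain

$$\mathbf P\Big(\sup_{n\in\mathbf Z}\|\delta(\mathsf Kz)_n\|>\delta^{1/2}\Big)\le C\delta.\tag{6.1}$$

**PROPOSITION 6.1.** *Let $\bar\omega$ be a deterministic sequence uniformly within $\delta_0/2$ of a good sequence, and let $z$ be standard Gaussian. Let $x,x'$ be the trajectories of the two schedules driven by $\bar\omega+\delta\mathsf Kz$. Then, for bounded Lipschitz $\Phi$,*

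$$|\mathbf E\Phi(x_s,x_t)-\mathbf E\Phi(x_s',x_t')|\le C\big(\|\Phi\|_\infty+\operatorname{Lip}\Phi\big)\delta^{1/2}.$$

**PROOF.** We use the segments and the weight attached to the good sequence. In Steps 1–3, we fix one of the two schedules.

*Step 1: Coordinates.* By (4.2) and Douglas's lemma, there are contractions $Q:H_0^N\to\ell^2(\mathcal T',H_0)$ and $A:H_0^N\to\ell^2(\mathcal T,H)$ such that $h=\mathsf KQg$ satisfies

$$h_n=\sum_{i\le N}1_{n=e_i}\sqrt{\beta_i}\,g_i+r_n,\qquad r_n=\sqrt{\alpha_n}\,(Ag)_n,\qquad n\in\mathcal T.$$

Write $z=z'+Qg$, with $g$ standard Gaussian and independent of $z'$. Condition on a $z'$ outside the event in (6.1), and put $\hat\omega=\bar\omega+\delta\mathsf Kz'$. The input is now $\hat\omega+\delta h$. Define the convex set

$$\mathcal D=\{g:|g_i|<\delta^{-1/2},\ \|(Ag)_n\|<\delta^{-1/2}\text{ for all }i,n\}.$$

By (2.1), $\mathbf P(g\notin\frac12\mathcal D)\le C\delta$.

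For $v\in(\mathbf R^d)^N$ with $|v|\le1$, we add a kick $\delta\sqrt{\beta_i}\,v_i$ to $x_{e_i+1}$ for each $i$. Let $\tilde x_i$ be the kicked state minus $\delta Br_{e_i}$, and let $F_i$ denote the flow over $J_i$. Then

$$\tilde x_i=F_i(\tilde x_{i-1},\hat\omega)+\delta\sqrt{\beta_i}\,y_i,\qquad y_i=\psi_i(y;g)+v_i,\tag{6.2}$$

where

$$\psi_i(y;g)=\frac{F_i(\tilde x_{i-1}+\delta Br_{e_{i-1}},\,\hat\omega+\delta h)-F_i(\tilde x_{i-1},\hat\omega)-\delta Br_{e_i}}{\delta\sqrt{\beta_i}}.$$

The map $F_1$ ignores its first argument. If $\beta_i=0$, the numerator vanishes and we set $\psi_i=Bg_i$.

Through (6.2), $\tilde x_{i-1}$ is a function of $y_1,\dots,y_{i-1}$. Thus (6.2) defines $y=y^v(g)$ recursively. By (4.1), for $g\in\mathcal D$ the pair $(x_s,x_t)$ lies within $C\delta^{1/2}$ of a function of $y$ that does not depend on $v$.

*Step 2: The map $\psi$ is almost linear.* Fix $y$ in the image of $\mathcal D$ under some $y^v$. For every $g\in\mathcal D$, the trajectories that enter $\psi_i(y;g)$ are nearby in the sense of Section 3.2. Put
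$$|g|_i^2=|g_i|^2+\sum_{n\in J_i^+}|(Ag)_n|^2,$$
so that $\sum_i|g|_i^2\le3|g|^2$. By (2.2), the definition of $\Gamma$ and the Cauchy–Schwarz inequality,

$$|D_g\psi_i(y;0)g-Bg_i|\le\frac{|g_i|}{40C_0}+\frac1{4C_0}\Big(\sum_{n\in J_i^+}|(Ag)_n|^2\Big)^{1/2}.$$

So $D_g\psi(y;0)$ is within $1/(2C_0)$ of the block diagonal operator $B$. By (4.1) and the choice of $D_i$, we also have on $\mathcal D$

$$|D_g^j\psi_i[g^1,\dots,g^j]|\le C\delta\,|g^1|_i\cdots|g^j|_i\quad(j=2,3),\qquad\|D_g\psi(y;g)-D_g\psi(y;0)\|\le C\delta^{1/2}.\tag{6.3}$$

It follows that $\psi(y;\cdot)$ is injective on $\mathcal D$, and that $\Psi=D_g\psi$ has a uniformly bounded inverse.

In particular, $y^v$ is injective on $\mathcal D$. Its Jacobian determinant is $\det\Psi$, because $D_y\psi$ is strictly triangular. The image under $y^v$ of the Gaussian measure restricted to $\mathcal D$ therefore has the density

$$p_v(y)=(2\pi)^{-dN/2}e^{U(g)},\qquad U(g)=-\tfrac12|g|^2-\log|\det\Psi|,\qquad\psi(y;g)=y-v.$$

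*Step 3: Small kicks cannot be detected.* Let $y=y^0(g^0)$ with $g^0\in\frac12\mathcal D$. Since $\Psi^{-1}$ is bounded, the equation $\psi(y;g)=y-v$ has a solution $g(v)\in\mathcal D$ for every $|v|\le1$, at bounded distance from $g^0$.

By (6.3), the first derivatives of $\Psi$ in unit directions are bounded in Hilbert–Schmidt norm. Its second derivatives are bounded in trace norm, as one sees by summing the norms of the rows. Hence $\|\nabla^2U\|\le C$.

Let $S(v)=\nabla_v\log p_v(y)=-(\Psi^*)^{-1}\nabla U$. For a direction $v'$ and $g'=\Psi^{-1}v'$, we get

$$\nabla_v^2\log p_v[v',v']=\nabla^2U[g',g']+\langle S,D^2_g\psi[g',g']\rangle.$$

By (6.3), this is at most $C(1+\delta\|S\|_\infty)|v'|^2$ in absolute value. Gronwall's lemma yields

$$\log\frac{p_v(y)}{p_0(y)}\ge\langle S(0),v\rangle-C|v|^2\big(1+\delta\|S(0)\|_\infty\big),\qquad|v|\le1.\tag{6.4}$$

We use (6.4) twice. First let $v$ run through the $2dN$ signed coordinate vectors. One of them gives $p_v(y)\ge c\,e^{\|S(0)\|_\infty/2}p_0(y)$. Each $p_v$ has mass at most one, so

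$$\int_{y^0(\mathcal D/2)}e^{\|S(0)\|_\infty/2}\,p_0(y)\,dy\le CT.$$

Thus $\|S(0)\|_\infty\le4\log T$, except with probability $O(\delta)$.

Now let $|v|\le\delta$. By (6.4), $p_v\ge(1-C\delta\log T)\,p_0$ on a set of $p_0$-mass $1-O(\delta)$. The laws of $y^v(g)$ and $y^0(g)$ are therefore within $C\delta\log T$ in total variation. So such a kick changes $\mathbf E\Phi(x_s,x_t)$ by $O(\delta^{1/2})$.

*Step 4: Coupling.* Let $e_i$ be a point with $\beta_i\ge c_1$ in the second half of the suitable quiet window. Give both $x$ and $x'$ a kick at this point only, with $v_i$ uniform in the ball of radius $\delta$ and independent of $z$. By Step 3, this changes both expectations by $O(\delta^{1/2})$.

For $z$ outside the event in (6.1), Lemma 2.2 shows that the two states differ by at most $\delta^3$ before the kick. The kicks are uniform in a ball of radius at least $\sqrt{c_1}\,\delta^2$. They can therefore be coupled so that the kicked states coincide with probability $1-O(\delta)$. In that case $(x_s,x_t)=(x'_s,x'_t)$. $\square$

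**PROOF OF THEOREM 3.1.** Let $n_*$ be a large power of $2$. Suppose that $s\ge2n_*$, and that $t-s$ is either zero or at least $2n_*$. Start from $\mathcal T=[0,s)\cup[s,t)$, with a single reset to $x_0$ at time $0$.

As long as the longer interval has length $n\ge2n_*$, proceed as follows. Let $n_1$ be the power of $2$ in $(n/4,n/2]$. Add a reset to $0$ at distance $n_1$ from the right end of that interval. This is a comparison. Then discard the part of the interval before the new reset, which does not affect $(x_s,x_t)$.

Each step multiplies $T$ by at most $3/4$. The process ends with the pair $(x_s^*,x_t^*)$ of solutions started from $0$ at times $s-n_*$ and $t-n_*$, respectively.

By Proposition 5.1 and inner regularity, there is a compact set $\mathcal C\subset E^{\mathbf Z}$ of sequences that are good for all these comparisons, with
$$\mathbf P(\omega\in\mathcal C)\ge\mathbf P(\mathcal B)-C/\log n_*.$$
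Let $d_\infty$ be the uniform distance on sequences, and put $\chi(\omega)=(1-4d_\infty(\omega,\mathcal C)/\delta_0)_+$. Take bounded Lipschitz functions $\varphi,\varphi'$ of the state and of finitely many coordinates of the noise, and set
$$\Phi=\chi(\omega)\,\varphi(x_s,\theta^s\omega)\,\varphi'(x_t,\theta^t\omega).$$

For each comparison, (N2) shows that $\delta\mathsf K$ is a contraction into $\mathcal H$. So $\omega$ has the law of $\bar\omega+\delta\mathsf Kz$, with $\bar\omega$ independent of $z$. By (6.1), replacing the explicit occurrences of $\omega$ in $\Phi$ by $\bar\omega$ costs $O(\delta^{1/2})$. We can then apply Proposition 6.1 conditionally on $\bar\omega$, wherever $\chi(\bar\omega)>0$.

Summing the errors over all steps and removing $\chi$, we find that

$$\mathbf E\,\varphi(x_s,\theta^s\omega)\varphi'(x_t,\theta^t\omega)-\mathbf E\,\varphi(x_s^*,\theta^s\omega)\varphi'(x_t^*,\theta^t\omega)\to0\quad\text{as }n_*\to\infty,\tag{6.5}$$

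uniformly over the allowed $s$ and $t$.

For $\varphi'=1$, the second expectation depends neither on $s$ nor on $x_0$. The laws of $(x_s,\theta^s\omega)$ are tight by (A1), so they converge to a limit $\mu$ that does not depend on $x_0$. For general $\varphi'$ and fixed $n_*$, the second expectation factorizes as $t-s\to\infty$, because $\omega$ is mixing. This proves the theorem. $\square$

## 7. Application to SDEs

Fix $t_0>0$, and let $\omega_n$ be the path $Z(nt_0+\cdot)-Z(nt_0)$ on $[0,t_0]$. All path spaces below consist of paths vanishing at $0$. We take $E=\mathcal C^1$ in case (a) of (H2) and $E=\mathcal C$ in case (c). In case (b), $E$ is the closure of the smooth paths in $\mathcal C^\gamma$, where $\gamma>1/2$ is smaller than the Hölder exponent of $Z$.

Let $H=W^{4,2}$, with a suitably scaled norm, and $H_c=\{u:\dot u\in\mathcal C_0^\infty(0,t_0)\}$. The singular values of the embedding $W^{4,2}\subset W^{2,2}$ are $O(j^{-2})$, and $W^{2,2}\subset E$. This gives (2.1).

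**LEMMA 7.1.** *Under* (N), *the sequence $\omega$ has full spectrum.*

**PROOF.** By rescaling, we may assume that $t_0=1$. The sequence is mixing because its spectrum is absolutely continuous.

Let $\Sigma_j=\{|\lambda|\le\pi j:\ j^{-1}\le\varrho(\lambda)\le j\}$. Split $\dot Z$ into its independent spectral components on $\Sigma_j$ and on the complement. The first can be represented by applying a constant multiple of the Fourier multiplier $1_{\Sigma_j}\varrho^{1/2}$ to $\sum_n\xi_n\sqrt j\operatorname{sinc}(jt-n)$. Grouping the $\xi_n$ in blocks of $j$, we obtain a term $K\xi$, where $K$ is bounded by Bernstein's inequality.

The sets $\Sigma_j$ increase to a set of full measure. By martingale convergence in $E$, the remainder therefore satisfies $\mathbf E\|\zeta_0\|^q\to0$. The range of $K$ contains every path whose derivative is square integrable with spectrum in $\Sigma_j$. For $u\in H_c$, the Fourier truncation of $\dot u$ to $\Sigma_j$ converges to $\dot u$ in $W^{3,2}(\mathbf R)$. This proves (N1).

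For (N2), choose $a>0$ with $a(\Lambda+1)<\pi/2$. Given $u\in H_0$, apply the Fourier multiplier $\exp(-\epsilon\cosh a\lambda)$ to $\dot u$, and let $k_nu$ be the $n$th block of the resulting path. On the strip $|\operatorname{Im}\lambda|\le\Lambda+1$, the multiplier is bounded by $1$ and tends to $1$ as $\epsilon\to0$. Shifting the contour gives the required weighted approximation for small $\epsilon$.

The squared Cameron–Martin norm of $k*c$ is at most $C\int_{-\pi}^{\pi}|\hat c|^2G\,d\lambda$, where

$$G(\lambda)=\sum_{\lambda'\in\lambda+2\pi\mathbf Z}\frac{\exp(-2\epsilon\cosh a\lambda')}{\varrho_{\min}(\lambda')}.$$

By (N) and the Borel–Cantelli lemma, for almost every $\lambda$ only finitely many of the $\lambda'$ satisfy $\varrho_{\min}(\lambda')<\exp(-e^{a|\lambda'|/2})$. Hence $G$ is finite almost everywhere, and we take for $\Sigma$ a large sublevel set of $G$. $\square$

**LEMMA 7.2.** *Under* (H1)–(H4), *the time-$t_0$ solution map $F$ of* (1.1) *satisfies* (A1)–(A3) *for every sufficiently large $t_0$.*

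**PROOF.** In cases (a) and (c), the first bound in (A1) follows by differentiating $|x|^2$ and $|x-\sigma u|^2$, respectively.

In case (b), work on an interval of length between $1$ and $2$, and let $I=\int\sigma(x)\,du$. Choose $\beta<1$ with $(1+\beta)\gamma>1$. Since $\sigma$ is bounded and Lipschitz, Young's estimate and Gronwall's lemma give
$$\|I\|_\gamma\le C\|u\|_\gamma(1+\|x\|_\gamma^\beta),\qquad\|x\|_\gamma\le C(1+|x_0|+\|I\|_\gamma).$$
Thus $\|I\|_\gamma\le\varepsilon|x_0|+C_\varepsilon(1+\|u\|_\gamma)^{1/(1-\beta)}$ for every $\varepsilon>0$. The solution stays within $C\|I\|_\gamma$ of the solution of $\dot x=f(x)$. Dissipativity and iteration now give the bound.

The derivatives of $F$ solve linear equations whose coefficients are polynomially bounded in $|x|$ and $\|u\|$. The second bound in (A1) follows from the standard exponential estimate for linear ordinary or Young equations; see [4], Chapters 10 and 11.

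Let $y$ be the point of the periodic orbit given by (H4). There is a control $v$ with $\dot v\in\mathcal C_0^\infty(0,1)$ such that the equation linearized along the trajectory from $y$ is controllable on $[0,1]$. Indeed, Hörmander's condition makes the Malliavin matrix of the corresponding Stratonovich equation almost surely invertible ([14], Section 2.3). By the Wong–Zakai theorem, the controllability Gramian is then invertible for some piecewise linear control. This persists under small perturbations of $y$, and of $\dot v$ in $L^2$.

By (H2), some ball $B_R$ is invariant and absorbing for all controls whose speed is at most $1+\|\dot w\|_\infty+\|\dot v\|_\infty$. By (H3), the derivative of the flow driven by any time shift of $w$ decays exponentially, uniformly on $B_R$.

Let $u_*$ follow a shift of $w$ on $[0,t_0-1]$, chosen so that the periodic orbit is at $y$ at time $t_0-1$, and then follow $v$. We cut off its derivative smoothly on short fixed intervals at $0$ and $t_0-1$. For large $t_0$, the map $F(\cdot,u_*)$ contracts $B_R$ by a factor $1/2$, and all trajectories from $B_R$ are close to $y$ at time $t_0-1$. This gives (A3).

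Next take $j$ equally spaced shifts of $\dot w$ over one period. Subtract their average from each, and apply a common cutoff at $0$ and $t_0$. This defines $j$ elements of $H_c$ with sum zero. Since $\dot w$ has mean zero, the average is uniformly small for large $j$. So, for $t_0$ large and then $j$ large, each of these controls also contracts $B_R$ by a factor $1/2$. Together with $u_*$, they form a set $\mathcal U$ as in (A2). $\square$

### 7.1. Proof of the main result

**PROOF OF THEOREM 1.1.** By Lemmas 7.1 and 7.2, Theorem 3.1 applies for every large $t_0$. The variable $\mathbf X_{nt_0+r}$ is a continuous function of $r\in[0,t_0]$ and of $(x_{nt_0},\theta^n\omega)$. Hence there is a continuous $t_0$-periodic family $(\mu_t)$, independent of $x_0$ and transported by the flow, such that

$$\mathbf E\,\varphi(\mathbf X_s)\varphi'(\mathbf X_t)-\mu_s(\varphi)\mu_t(\varphi')\to0\qquad\text{as }s\to\infty,\ t-s\to\infty.$$

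Apply this with two incommensurate values of $t_0$. The difference between the two functions $s\mapsto\mu_s(\varphi)$ is almost periodic and tends to zero, so it vanishes. A continuous function with two incommensurate periods is constant. Thus $\mu_t=\mu$ is invariant, and the stated limit holds.

Letting first $s\to\infty$ and then $t-s\to\infty$ shows that $\mu$ is mixing. Expanding the square gives the $L^2$ convergence of time averages.

Finally, the noise marginal of $\mathbf X_t$ does not depend on $t$. The convergence to $\mu$ therefore extends to products $\varphi(x)g(Z)$ with $\varphi$ bounded and continuous and $g$ merely integrable. If $g$ has zero conditional mean given the past, such a product has zero expectation at every time $t$, and hence under $\mu$. So $\mu$ is adapted. $\square$

**REMARK 7.3.** Here are two classes of examples.

(i) Let $\sigma$ be constant and invertible, and let $f$ satisfy (H1) and the condition of [6],
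$$\langle f(x)-f(y),x-y\rangle\le\min\{C|x-y|^2,\ C-c|x-y|^2\}.$$
This allows multiple wells of any depth. Then (H2)(c) and (H4) hold.

For (H3), let $e$ be a unit vector and integrate $\langle Df\,e,e\rangle$ along the chords parallel to $e$. This shows that its average over any ball of radius $R$ is at most $-c+O(1/R)$. Fix $R$ large. Choose a periodic path $\sigma w_0$ in the centered ball of radius $R$ whose occupation measure is nearly uniform, and put $w(t)=w_0(\nu t)$. The equation for $x-\sigma w$ has an absorbing ball depending only on $R$, on which the averaged vector field is strictly contracting. For large $\nu$, the averaging theorem gives (H3). Theorem 1.1 thus applies to these drifts for *every* noise satisfying (N).

(ii) Consider a Galerkin truncation of the two-dimensional Navier–Stokes equations with any positive viscosity, forced on a set of modes satisfying Hörmander's condition [3]. It satisfies (H3) with $w=0$. Theorem 1.1 applies whenever the force $\dot Z$ is continuous and satisfies (N).
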